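\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{The sharp semidegree bound for long paths\\ in connected oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jackson proved in 1981 that an oriented graph of minimum semidegree $d$ has a directed path of length $2d$. We determine the optimal bound for connected oriented graphs when $d$ is large: every such graph has a Hamilton cycle or a directed path of length $\lceil(8d+2)/3\rceil$. The number of vertices is unrestricted. The case of at most $(8d+4)/3$ vertices is the Hamiltonicity theorem of Keevash, K\"uhn and Osthus.
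\end{abstract}

\section{Introduction}

A connected graph of minimum degree $d\ge2$ has a Hamilton cycle or a path of length $2d$, by the argument of Dirac~\cite{Dirac}. Bermond, Germa, Heydemann and Sotteau~\cite{BGHS} showed that a connected digraph on $n$ vertices has a path of length $\min\{n-1,2d\}$ if its \emph{minimum semidegree}, the least of all in- and out-degrees, is at least $d$. Both bounds are sharp. For oriented graphs, that is, digraphs with no $2$-cycle, the corresponding question goes back to work of Thomassen~\cite{Thomassen} on Hamilton cycles and of Jackson~\cite{Jackson} on long paths.

\begin{problem}\label{prob}
What is the largest $f(d)$ such that every connected oriented graph of minimum semidegree at least $d$ has a Hamilton cycle or a directed path of length $f(d)$?
\end{problem}

Jackson~\cite{Jackson} proved that $f(d)\ge2d$. Thomass\'e's conjecture that minimum out-degree $d$ already forces a path of length $2d$ was recently proved asymptotically by Ren, Xue and Yang~\cite{RXY}, and in full by Cheng and Folz~\cite{CF} and by Brukhman~\cite{Brukhman}. The theorem of Cheng and Folz gives $f(d)\ge2d+1$. All lower bounds on $f(d)$ known to us have the form $2d+O(1)$.

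More is known when the order $n$ is small compared with $d$. Thomassen expected semidegree $n/3$ to force a Hamilton cycle (see~\cite{KOsurvey}), but H\"aggkvist~\cite{Haggkvist} showed that about $3n/8$ is needed. After an asymptotic result of Kelly, K\"uhn and Osthus~\cite{KellyKO}, Keevash, K\"uhn and Osthus~\cite{KKO} proved that the threshold is $\lceil(3n-4)/8\rceil$ for large $n$. We solve Problem~\ref{prob} for all large $d$.

\begin{theorem}\label{main}
For all sufficiently large integers $d$, every connected oriented graph of minimum semidegree at least $d$ contains a Hamilton cycle or a directed path of length $\lceil(8d+2)/3\rceil$.
\end{theorem}

The bound is best possible for every order $n\ge6d$, even among strongly connected oriented graphs (Proposition~\ref{sharp}). Theorem~\ref{main} contains the theorem of~\cite{KKO}: if $d\ge(3n-4)/8$, then the graph is connected and has too few vertices for such a path. The proof does not use that theorem.

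\paragraph{Proof idea.}
Take a maximal cycle or path, and join $x$ to $y$ in an auxiliary digraph when a detour leads from $x$ to the successor of $y$. Suitable closed walks in this digraph allow detours to be inserted. So either the outside contains a part of almost full out-degree, or some set $S$ has almost all its out-neighbours among the successors of $S$. In the first case, the in-degree condition lets us string together three pieces of total order at least about $2.7d$. In the second case, we obtain two disjoint sets, one nearly closed under out-neighbours and one under in-neighbours. These force the shape of H\"aggkvist's example. That shape is flexible enough to reroute the path, and the rerouting makes the degree count exact.

\subsection{Notation}

We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhoods of $v$, and $\delta^+$, $\delta^-$, $\delta^0$ for the minimum out-degree, in-degree and semidegree. A digraph is \emph{connected} if its underlying graph is.

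Paths and cycles are directed. The length of $P$ is its number of arcs, and $|P|$ is its number of vertices. When a path or cycle is fixed, $x^+$ is the successor of $x$ on it and $T^+=\{x^+:x\in T\}$. A path (or cycle) $P$ is \emph{maximal} if no path (respectively, cycle) has a vertex set properly containing $V(P)$. We write $a\ll b$ when $a$ is sufficiently small in terms of $b$. Constants in $O(\cdot)$ are absolute.

We use freely that a digraph with $\delta^+\ge k\ge1$ or $\delta^-\ge k\geq 1$ has a cycle with more than $k$ vertices.

\section{From closed sets to long paths}\label{sec:main}

The proof rests on three lemmas, proved in Sections~\ref{sec:closed}, \ref{sec:escape} and~\ref{sec:exact}. The first gives the two alternatives described above.

\begin{lemma}[Closed set]\label{closed}
Let $1/d\ll\gamma\le1/400$. Let $D$ be an oriented graph with $\delta^+(D)\ge d$, and let $P$ be a maximal path or a maximal cycle with $|P|\le3d$. Let $T$ be a nonempty set of vertices that have successors on $P$, and let $L\subseteq V(D)\setminus V(P)$. Suppose that each vertex of $T\cup L$ has at most $\gamma d$ out-neighbours outside $T^+\cup L$. Then one of the following holds.
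\begin{enumerate}
\item[(a)] There are disjoint sets $F,Y\subseteq L$ such that $|F|\le\gamma d$, some arc goes from $T$ to $Y$, $N^+(Y)\cap L\subseteq Y\cup F$, and $\delta^+(D[Y])\ge0.99d$.
\item[(b)] There is a nonempty set $S\subseteq T$ in which every vertex has at most $4\gamma d$ out-neighbours outside $S^+$.
\end{enumerate}
\end{lemma}

In case (b) we have $|S|\ge d/2$, and at most $12\gamma d^2$ arcs go from $S$ to $V(D)\setminus S^+$. The other two lemmas deal with the two cases.

\begin{lemma}[Escape]\label{escape}
Let $k\ge100$ be an integer, let $G$ be an oriented graph with $\delta^-(G)\ge k$, and let $C$ be a longest cycle of $G$. Suppose that $Y\subseteq V(G)\setminus V(C)$ receives an arc from $C$, that $N^+(Y)\subseteq Y\cup V(C)$, and that $\delta^+(G[Y])\ge k$. Then $G$ has a path with at least $2.7k$ vertices.
\end{lemma}

\begin{lemma}[Exact count]\label{exact}
Let $1/d\ll\xi\ll1$, and let $D$ be an oriented graph with $\delta^0(D)\ge d$. Let $X$ be the vertex set of a maximal path, and suppose that $D[X]$ has no Hamilton cycle. Suppose that $R,Q,R',Q'\subseteq X$ satisfy the following.
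\begin{enumerate}
\item[(i)] $R\cap R'=Q\cap Q'=\varnothing$ and $|R|,|Q'|\ge\xi d$.
\item[(ii)] $\bigl||R|-|Q|\bigr|\le\xi^2d$ and $\bigl||R'|-|Q'|\bigr|\le\xi^2d$.
\item[(iii)] At most $\xi^2d^2$ arcs go from $R$ to $V(D)\setminus Q$, and at most $\xi^2d^2$ go from $V(D)\setminus R'$ to $Q'$.
\end{enumerate}
Then $|X|\ge(8d+5)/3$.
\end{lemma}

We need one averaging estimate. Let $D$ be oriented with $\delta^+(D)\ge d$. If $|R|\ge\xi d$ and at most $\xi^2d^2$ arcs go from $R$ to $V(D)\setminus Q$, then
\begin{equation}\label{avg}
2|Q|-|R\cap Q|\ge(2-3\xi)d .
\end{equation}
Indeed, averaging out-degrees over $R$ gives $|Q|\ge(1-\xi)d$, which suffices if $|R\cap Q|<\xi d$. Otherwise, averaging over $R\cap Q$ gives $(1-\xi)d\le|Q|-|R\cap Q|/2$, because there are no $2$-cycles.

A digraph on $n$ vertices is a \emph{robust $(\nu,\tau)$-outexpander} if, for every set $S$ with $\tau n<|S|<(1-\tau)n$, at least $|S|+\nu n$ vertices have at least $\nu n$ in-neighbours in $S$.

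\begin{theorem}[K\"uhn, Osthus and Treglown~\cite{KOT}]\label{KOT}
Let $1/n\ll\nu\le\tau\ll\eta<1$. Every robust $(\nu,\tau)$-outexpander on $n$ vertices with minimum semidegree at least $\eta n$ has a Hamilton cycle.
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{main}}]
Choose $1/d\ll\gamma\ll\xi\ll1$. Let $D$ be a counterexample, with vertex set $V$ of size $n$. Every path in $D$ has at most $(8d+4)/3<2.67d$ vertices.

Let $C$ be a longest cycle. Apply Lemma~\ref{closed} to $C$, with $T=V(C)$ and $L=V\setminus V(C)$. In case (a), Lemma~\ref{escape} applies to $D-F$ with $k=\lceil0.99d\rceil$, and gives a path with more than $2.67d$ vertices. So (b) holds, and \eqref{avg} yields
\[
|C|\ge|S\cup S^+|=2|S^+|-|S\cap S^+|\ge1.9d .
\]

Suppose that a cycle $C'$ disjoint from $C$ is joined to $C$ by a path in either direction. A shortest such path extends around both cycles, as in~\cite[Claim~10]{CK}, so $|C'|<0.8d$. It follows that $D$ is strongly connected. Otherwise, as $D$ is connected, some other strong component is either a sink reachable from $C$ or a source that reaches $C$, and it contains a cycle with more than $d$ vertices. Consequently,
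\begin{equation}\label{nopiece}
\text{no nonempty subdigraph of $D-V(C)$ has $\delta^+\ge0.8d$ or $\delta^-\ge0.8d$.}
\end{equation}

Let $P$ be a longest path among those containing $V(C)$, and put $X=V(P)$. Then $P$ is maximal. Moreover, $D[X]$ has no Hamilton cycle: this is our assumption if $X=V$, and otherwise such a cycle would extend to a longer path. By \eqref{nopiece}, case (a) of Lemma~\ref{closed} cannot occur for $P$, either in $D$ or in its reverse. We now find the four sets required by Lemma~\ref{exact}, which will give a contradiction.

Apply Lemma~\ref{closed} in the reverse of $D$, taking $L=V\setminus X$ and taking for $T$ all vertices of $P$ except its first. We obtain sets $R',Q'\subseteq X$ with $Q'=(R')^+$ and $|Q'|\ge d/2$, such that at most $12\gamma d^2$ arcs go from $V\setminus R'$ to $Q'$. Let $F$ consist of the vertices outside $R'$ that have more than $\sqrt\gamma\,d$ out-neighbours in $Q'$. Then $|F|\le12\sqrt\gamma\,d$.

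Now let $T$ be $X\setminus(R'\cup F)$ without the last vertex of $P$, and let $L=V\setminus(X\cup F)$. A vertex outside $T^+\cup L$ lies in $Q'\cup F$, or is the successor of a vertex of $F$, or is the first vertex of $P$. Hence every vertex of $T\cup L$ has at most $26\sqrt\gamma\,d$ out-neighbours outside $T^+\cup L$. If $T\ne\varnothing$, Lemma~\ref{closed} with parameter $26\sqrt\gamma$ gives a set $R\subseteq T$. The sets $R$, $Q=R^+$, $R'$ and $Q'$ then satisfy (i)--(iii).

Suppose that $T=\varnothing$. Then $L=\varnothing$ by \eqref{nopiece}, so $V\setminus X\subseteq F$ and $2d<n\le3d$. Put $\nu=\xi^2/100$. By Theorem~\ref{KOT}, $D$ is not a robust $(\nu,\xi)$-outexpander. So there are sets $R_*,Q_*$ with
\[
\xi n<|R_*|<(1-\xi)n,\qquad |R_*|\le|Q_*|<|R_*|+\nu n,
\]
such that at most $\nu n^2$ arcs go from $R_*$ to $V\setminus Q_*$. Since $|V\setminus X|\le12\sqrt\gamma\,d$, the sets $R_*\cap X$, $Q_*\cap X$, $X\setminus R_*$ and $X\setminus Q_*$ satisfy (i)--(iii) in the roles of $R,Q,R',Q'$.

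In both cases Lemma~\ref{exact} gives $|P|\ge(8d+5)/3$, a contradiction.
\end{proof}

For sharpness, we enlarge one class in the construction of H\"aggkvist~\cite{Haggkvist}; see also~\cite{KKO}.

\begin{proposition}\label{sharp}
For $d\ge2$ and $n\ge6d$, there is a strongly connected oriented graph on $n$ vertices with minimum semidegree at least $d$, no Hamilton cycle, and no path of length greater than $\lceil(8d+2)/3\rceil$.
\end{proposition}

\begin{proof}
Let $b=\lceil(2d+2)/3\rceil$, so $2\le b\le d$. Take disjoint sets with
\[
|A|=d-\lfloor b/2\rfloor,\qquad |A'|=d-\lceil b/2\rceil,\qquad |B|=b,\qquad |Z|=n-2d .
\]
Since $3b\ge2d+2$, both $A$ and $A'$ have at least $2(d-b)+1$ vertices. On each of them put a tournament of minimum semidegree at least $d-b$. Add all arcs $A\to B\to A'\to Z\to A$. Order $B$ cyclically. Let each $z\in Z$ send arcs to an interval of $\lfloor b/2\rfloor$ vertices of $B$ and receive arcs from the rest of $B$, using the $b$ intervals as equally as possible. Each vertex of $B$ then has at least $\lfloor4d/b\rfloor\lfloor b/2\rfloor\ge d$ in-neighbours in $Z$, and at least as many out-neighbours there. The other degree conditions are immediate.

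Every path between two vertices of $Z$ meets $B$. Thus a path contains at most $b+1$ vertices of $Z$, and has length at most $2d+b=\lceil(8d+2)/3\rceil<n-1$.
\end{proof}

\section{Proof of the closed set lemma (Lemma~\ref{closed})}\label{sec:closed}

Assume that (a) fails. The detours to blue vertices, the sampling that makes them disjoint, and the auxiliary digraph below follow Ren, Xue and Yang~\cite[Section~3]{RXY}. They reassemble a cycle from $j$ ordered copies of a $j$-cycle. We use a variant of this step with two copies.

\subsection{Constructing the auxiliary digraph}

Let $m=\lfloor\gamma d\rfloor$. Call a vertex of $L$ \emph{blue} if it has at least $d/200$ out-neighbours in $T^+$. Let $O$ be the set of vertices of $T$ with at least $m$ out-neighbours in $L$. A vertex of $T\setminus O$ has at least $(1-2\gamma)d$ out-neighbours in $T^+$.

\begin{claim}[{cf.\ \cite[Section~3.1]{RXY}}]\label{links}
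There is a set $\Omega$ of at most $3dm$ blue vertices such that every $O_0\subseteq O$ with $|O_0|\le m$ is joined to $\Omega$ by $|O_0|$ disjoint paths in $D[O_0\cup L]$.
\end{claim}

\begin{proof}
Let $x\in O$. Suppose that a set $F\subseteq L$ with $|F|<m$ meets every path in $D[L]$ from $N^+(x)\cap L$ to a blue vertex. Let $Y$ be the set reachable from $(N^+(x)\cap L)\setminus F$ in $D[L\setminus F]$. It is nonempty and has no blue vertex, so $\delta^+(D[Y])\ge(1-1/200-2\gamma)d\ge0.99d$. This is (a), a contradiction. By Menger's theorem, there are therefore $m$ paths from $x$ through $L$ to blue vertices, disjoint except at $x$. Fix them for each $x\in O$, and let $\Omega$ be the set of their last vertices.

A set of fewer than $|O_0|$ vertices misses some $x\in O_0$ and also one of the $m$ paths from $x$. A second application of Menger's theorem proves the claim.
\end{proof}

Put each vertex of $O$ into $O_0$ independently with probability $\rho=\gamma/4$. By Chernoff's inequality and a union bound over $O(d^2)$ vertices, there is an outcome with $|O_0|\le m$ and
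\begin{equation}\label{sample}
|N^+(v)\cap O_0^+|\ge\frac\rho2\bigl(|N^+(v)\cap O^+|-\gamma d\bigr)
\qquad\text{for all }v\in\Omega\cup T .
\end{equation}
Fix such an outcome. For $x\in O_0$, let $P_x$ be the path from $x$ given by Claim~\ref{links}. It lies in $L$ after its first vertex. For $x\in T\setminus O$, let $P_x$ be the single vertex $x$. Write $v_x$ for the last vertex of $P_x$.

Define a digraph $H$ on $(T\setminus O)\cup O_0$, with an arc $x\to y$ whenever $x\ne y$ and $v_x\to y^+$ in $D$. By \eqref{sample}, $H$ is nonempty and $\delta^+(H)\ge\gamma d/4000$. Let $n=|V(H)|\le3d$, and order $V(H)$ linearly along $P$.

\subsection{Finding a closed chain of pairs}

We use two standard results. A pair $(U,W)$ of disjoint vertex sets is \emph{$\varepsilon$-regular} if the density of arcs from $U'$ to $W'$ is within $\varepsilon$ of that from $U$ to $W$, whenever $U'\subseteq U$ and $W'\subseteq W$ satisfy $|U'|\ge\varepsilon|U|$ and $|W'|\ge\varepsilon|W|$.

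\begin{theorem}[Regularity lemma~\cite{AS}, in the degree form of~\cite{KellyKO}]\label{reg}
For $\varepsilon>0$ there is $M_0$ such that the following holds for all $\delta\in[0,1]$ and all large $n$. Every digraph $H$ on $n$ vertices has a partition $V_0,V_1,\dots,V_M$ and a spanning subdigraph $H'$ such that $M\le M_0$, $|V_0|\le\varepsilon n$, and the clusters $V_1,\dots,V_M$ have equal size. Each vertex loses at most $(\delta+\varepsilon)n$ out-arcs in $H'$. In $H'$, every cluster is independent, and every ordered pair of clusters is $\varepsilon$-regular with density $0$ or at least $\delta$.
\end{theorem}

\begin{theorem}[Erd\H{o}s~\cite{Erdos}]\label{box}
Fix $j$ and $\kappa>0$, and let $n$ be large. Let $I_1,\dots,I_j$ be disjoint sets of size at most $n$. Every subset of $I_1\times\dots\times I_j$ of size at least $\kappa n^j$ contains a product of $j$ two-element sets.
\end{theorem}

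\begin{claim}\label{chain}
Either \textup{(b)} holds, or there are disjoint intervals $I_1,\dots,I_j$ of $V(H)$ and vertices $a_i<b_i$ in $I_i$ with the following properties. We have $a_1\in O_0$, and $H$ contains all four arcs from $\{a_i,b_i\}$ to $\{a_{i+1},b_{i+1}\}$ for every $i$ modulo $j$.
\end{claim}

\begin{proof}
Apply Theorem~\ref{reg} with $1/d\ll\varepsilon\ll\delta\ll\gamma$, and let $g$ be the cluster size. Form a digraph on the clusters whose arcs are the pairs of positive density in $H'$. Take a sink strong component of it, and let $S_0$ be the union of its clusters. Each vertex of $S_0$ has at most $2\delta n$ out-neighbours in $H$ outside $S_0$. The component has at least two clusters, since $\delta^+(H)\ge\gamma d/4000$.

Suppose first that each of these clusters has at most $\delta g$ vertices in $O_0$. Put $S=S_0\setminus O_0$. Each $x\in S$ has at most $9\delta d$ out-neighbours in $H$ outside $S$, and $v_x=x$. In $D$, the vertex $x$ has at most $2\gamma d$ out-neighbours outside $T^+$. By \eqref{sample}, it has at most $\gamma d+(2/\rho)9\delta d\le2\gamma d$ out-neighbours in $T^+\setminus S^+$. So (b) holds.

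Otherwise there is a closed walk $U_1,\dots,U_j$ of clusters with $3\le j\le2M_0$ and $|U_1\cap O_0|\ge\delta g$. We count closed walks $(x_1,\dots,x_j)$ of $H'$ with $x_i\in U_i$ and $x_1\in O_0$. Choose $x_1$ with at least $(\delta-\varepsilon)g$ out-neighbours in $U_2$ and at least as many in-neighbours in $U_j$. For $2\le i\le j-2$, choose an out-neighbour $x_i\in U_i$ of $x_{i-1}$ with at least $(\delta-\varepsilon)g$ out-neighbours in $U_{i+1}$. By regularity, each of these choices has at least $(\delta-2\varepsilon)g$ options. At least $(\delta-\varepsilon)^3g^2$ arcs $x_{j-1}\to x_j$ then complete the walk. So there are at least $\kappa n^j$ such walks, where $\kappa>0$ depends only on $\varepsilon$ and $\delta$.

Split $V(H)$ into $q$ intervals of nearly equal size, where $q$ is a constant that is large in terms of $\kappa$ and $M_0$. At most $2j^2n^j/q\le\kappa n^j/2$ tuples have two entries in one interval. Hence, for some distinct intervals $I_1,\dots,I_j$, at least $\kappa n^j/(2q^j)$ of our walks lie in $I_1\times\dots\times I_j$. Theorem~\ref{box} supplies the pairs.
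\end{proof}

\subsection{Reassembling the path or cycle}

Suppose that the second alternative of Claim~\ref{chain} holds. If $P$ is a path, close it by an auxiliary arc from its last vertex to its first. This arc will not be deleted, because the last vertex is not in $T$.

For every $i$, delete the arcs $a_i\to a_i^+$ and $b_i\to b_i^+$. Add the paths $P_{a_i}$ and $P_{b_i}$, and add one of the two perfect matchings from $\{v_{a_i},v_{b_i}\}$ to $\{a_{i+1}^+,b_{i+1}^+\}$. This gives disjoint cycles covering $V(P)$ and all the added paths. Choose the matchings so that the number of cycles is least.

The two arcs of the $i$th matching lie on one cycle $C_i$, since otherwise the other matching would merge two cycles. Every cycle contains a matching arc, so it is one of the $C_i$. The intervals are disjoint, so the segment of $P$ from $a_i^+$ to $b_i$ is intact. As $a_i^+$ lies on $C_{i-1}$ and $b_i$ lies on $C_i$, we have $C_{i-1}=C_i$ for every $i$. Thus there is a single cycle. It contains $V(P)$ and the vertex $v_{a_1}\in L$. After removing the auxiliary arc, if there is one, this contradicts the maximality of $P$. Hence (b) holds.\qed

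\section{Proof of the escape lemma (Lemma~\ref{escape})}\label{sec:escape}

Suppose that every path has fewer than $2.7k$ vertices. Let $c=|C|$, and note that $c>k$. Fix $r\in Y$ with an in-neighbour on $C$. A \emph{rooted} path is a path in $G[Y]$ that starts at $r$. Let $m$ be the largest number of vertices on a rooted path. Any rooted path can be preceded by all of $C$, so
\begin{equation}\label{cm}
c+m<2.7k\qquad\text{and}\qquad m<1.7k .
\end{equation}
A cycle whose vertices all lie on one rooted path has at most $\min\{c,m\}<1.35k$ vertices.

\subsection{Choosing a path and an entry vertex}

Call a rooted path \emph{full} if its last vertex has at least $k-2$ out-neighbours on it. Let $\ell$ be the least integer with $\ell\ge m-2$ such that every rooted path with at least $\ell$ vertices is full. Clearly $\ell\le m$. We define rooted paths $P_1,P_2,P_3$.
\begin{itemize}
\item If $\ell=m-2$, they are the initial segments, with $m-2$, $m-1$ and $m$ vertices, of one longest rooted path.
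\item If $\ell\ge m-1$, some rooted path with $\ell-1$ vertices is not full. Its last vertex has three out-neighbours in $Y$ off the path, and we take the three resulting extensions.
\end{itemize}
The three paths share their first $m-2$ vertices $v_1,\dots,v_{m-2}$. Let $w_i$ be the last vertex of $P_i$, and put $W_i=\{w_j:j>i\}$. Then $W_i$ is disjoint from $P_i$, and each vertex of $W_i$ has at least $k-2$ out-neighbours on $P_i$. For $i=1$ in the first case, this uses $w_3\not\to w_2$.

A rooted path is \emph{$i$-admissible} if it contains $V(P_i)$ and avoids $W_i$. Such a path is full. Let $a_i$ be the least $a<m-2$ for which some $i$-admissible path begins with $v_1,\dots,v_{a+1}$ and has a last vertex that sends arcs to $v_{a+1}$ and to one of $v_1,\dots,v_a$. The path $P_i$ shows that $a_i$ exists and that $a_i\le m-k+1$. The bound on cycles gives $a_i>m-1-1.35k$. So the three numbers lie in an interval of length less than $0.4k$, and we may fix $i\in\{1,2\}$ with
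\[
a_{i+1}\ge a_i-0.2k .
\]

Put $a=a_i<0.7k+1$ and $w=w_{i+1}$. Let $P=u_1\cdots u_h$ be a path as in the definition of $a_i$. Thus $h\ge m-2$, $u_h\to u_{a+1}$, and $u_h\to u_b$ for some $b\le a$. By the minimality of $a_{i+1}$, the vertex $w$ has at most one out-neighbour among the first $a_{i+1}$ of the $v_j$. Therefore
\begin{equation}\label{entry}
\text{$w$ has at least $0.8k-3$ out-neighbours among $u_{a+1},\dots,u_h$.}
\end{equation}

Let $K$ be the path $w_{i+1}\cdots w_3$ if $\ell=m-2$, and the single vertex $w$ otherwise. In both cases $K$ starts at $w$, lies in $W_i$, and satisfies $h+|K|\ge m$.

We shall use the following rotation. Let $J$ be a possibly empty path in $Y\setminus V(P)$, and suppose that $u_aJu_{j+1}$ is a path, where $a\le j<h$. Then
\begin{equation}\label{rot}
u_1\cdots u_a\;J\;u_{j+1}\cdots u_h\;u_{a+1}\cdots u_j
\end{equation}
is a rooted path with $h+|J|$ vertices. The final segment is empty when $j=a$.

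\subsection{Extending in both directions}

Let $T$ be a longest path that starts at $u_a$ and has all its other vertices in $Y\setminus(V(P)\cup W_i)$. Let $t$ be its last vertex. The next proof counts the ends of rotated paths, a device also used in~\cite{CF,Brukhman}.

\begin{claim}\label{forward}
The vertex $t$ has no out-neighbour among $u_{a+1},\dots,u_h$.
\end{claim}

\begin{proof}
If $|T|\ge4$, such an out-neighbour would give a path \eqref{rot} with at least $h+3>m$ vertices. We show that $|T|\le3$ is impossible.

In that case $t$ has at least $k-2$ out-neighbours on $P$. So the set $E=\{u_j:a<j<h,\ t\to u_{j+1}\}$ has at least $k-a-3>0$ elements. By \eqref{rot}, each $u_j\in E$ is the last vertex of an $i$-admissible path on $V(P)\cup V(T)$ that begins with $v_1,\dots,v_a$. This path is full. By the minimality of $a$, the vertex $u_j$ has at most one out-neighbour among $v_1,\dots,v_a$. It has at most two on $T-u_a$, and hence at least $k-5$ among $u_{a+1},\dots,u_h$.

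Some vertex of $E$ has fewer than $|E|/2$ out-neighbours in $E$. Therefore
\[
k-5\le h-a-|E|/2\le h-a-(k-a-3)/2 .
\]
This gives $3k-13\le h+(h-a)\le m+c$, contrary to \eqref{cm}.
\end{proof}

\begin{claim}\label{backward}
There is a path $B$ with at least $k-4$ vertices that avoids $V(P)\cup V(T)\cup W_i$ and whose last vertex sends an arc to $w$.
\end{claim}

\begin{proof}
Let $B$ be a longest path with the last two properties, allowing $B$ to be empty, and suppose that $s=|B|\le k-5$. Then $B$ avoids $C$, since otherwise we could replace an initial segment of $B$ by all of $C$. Let $f$ be the first vertex of $Bw$. By the choice of $B$, all in-neighbours of $f$ lie in $V(B)\cup W_i\cup V(P)\cup V(T)$, so at least $k-s-1$ of them lie on $P$ or $T$. As $N^+(Y)\subseteq Y\cup V(C)$, it follows that $V(B)\subseteq Y$.

The last vertex of $K$ has at least $k-2>a$ out-neighbours on $P$, so it has one after $u_a$. If $f$ had an in-neighbour on $T-u_a$, we could take $J$ in \eqref{rot} to be a nonempty segment of $T$ followed by $BK$. That path would have more than $h+|K|\ge m$ vertices. Thus $f$ has at least $k-s-1$ in-neighbours on $P$. If $s=0$, then $w$ has at least $2k-3$ neighbours on $P$, contrary to \eqref{cm}. So $s\ge1$.

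Let $u_j\to f$. The path $u_1\cdots u_jBK$ is rooted, and $h+|K|\ge m$, so $j+s\le h$. If the last vertex of $K$ sends an arc to $u_{j'}$ with $j'>j$, then the rooted path $u_1\cdots u_jBKu_{j'}\cdots u_h$ shows in the same way that $j'>j+s$. Hence none of $u_{j+1},\dots,u_{j+s}$ is an out-neighbour of the last vertex of $K$. As $j$ varies, these segments cover at least $(k-s-1)+(s-1)=k-2$ vertices. So $h\ge2k-4$, again contrary to \eqref{cm}.
\end{proof}

We can now build a long path. Follow $B$ to $w$, move to the first out-neighbour of $w$ after $u_a$, and follow $P$ to $u_h$. By Claim~\ref{backward} and \eqref{entry}, this uses at least $(k-4)+1+(0.8k-3)$ vertices. Continue along $u_b\cdots u_a$ and then along $T$. If $t$ has an out-neighbour among $u_1,\dots,u_{b-1}$, move to the first one and follow $P$ to $u_{b-1}$.

By Claim~\ref{forward} and the choice of $T$, the part of this path from $u_b$ onwards contains $t$ and all out-neighbours of $t$ in $Y\setminus W_i$. It therefore has at least $k-1$ vertices. The whole path has at least $2.8k-7\ge2.7k$ vertices, a contradiction.\qed

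\section{Proof of the exact count (Lemma~\ref{exact})}\label{sec:exact}

Let $P$ be the given path, let $N=|X|$, and suppose that $N\le(8d+4)/3$. Fix $\varepsilon$ with $\xi\ll\varepsilon\ll1$, and put $\theta=1/50$.

\subsection{Locating four classes}

The four classes below are those of H\"aggkvist's example, and the count that finds them is of the kind used in~\cite{KellyKO,KKO}. Here $D$ may have arbitrarily many further vertices.

\begin{claim}\label{structure}
There is a set $U\subseteq X$ with $|X\setminus U|\le\varepsilon d$ and two partitions $U=R_0\cup R_1=Q_0\cup Q_1$ with the following properties. Each set $R_i\cap Q_j$ has size $(2/3\pm\varepsilon)d$. For $x\in R_i$ and $y\in Q_i$, the numbers $|N^+(x)\cap Q_i|$ and $|N^-(y)\cap R_i|$ are each at least $0.6d$, and their sum is at least $1.6d$.
\end{claim}

\begin{proof}
In this proof, $\gtrsim$ and $\approx$ allow an additive error of $O(\xi)d$. Put
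\[
A=R\cap Q,\qquad B=R'\cap Q,\qquad A'=R'\cap Q',\qquad Z=R\cap Q',
\]
and let $q=|Q|$, $q'=|R'|$ and $g=N-q-q'\gtrsim0$.

By \eqref{avg}, $|R\cup Q|\approx2q-|A|\gtrsim2d$. Also $|R\cup Q|\ge|R|+|B|\gtrsim2|B|$. Combining these with weights $3/4$ and $1/4$ gives $|R\cup Q|\gtrsim(3d+|B|)/2$. By reversing arcs, the same holds for $R'\cup Q'$. These two unions meet in $B\cup Z$, so $N\gtrsim3d-|Z|$ and $|Z|\ge d/4$.

Each vertex of $Z$ has at least $2d$ neighbours. By (iii), on average all but $O(\xi)d$ of them lie in $Q\cup R'$. Moreover, $2q-|A|=q+|Q\setminus R|\lesssim q+|B|+g$, and similarly for $q'$. Thus
\[
q+|B|+g\gtrsim2d,\qquad q'+|B|+g\gtrsim2d,\qquad q+q'-|B|\gtrsim2d .
\]
Adding these with weights $1,1,2$ gives $3N-g\gtrsim8d$. Hence $g\approx0$, and all three inequalities are approximate equalities. It follows that $q\approx q'\approx4d/3$ and $|A|\approx|B|\approx|A'|\approx|Z|\approx2d/3$.

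The vertices of $A$ have on average $d-O(\xi)d$ or more out-neighbours in $A\cup B$, and at most $|A|/2\approx d/3$ in $A$. So all but $O(\xi)d^2$ of the possible arcs from $A$ to $B$ are present. Since $|Q\cup R'|\approx2d$, all but $O(\xi)d^2$ pairs between $Z$ and $A$ are adjacent. By (iii), few of these arcs go from $A$ to $Z$, so only $O(\xi)d^2$ arcs from $Z$ to $A$ are missing. By symmetry, the same is true from $B$ to $A'$ and from $A'$ to $Z$.

From these four sets delete every vertex incident with more than $\sqrt\xi\,d$ missing arcs of the pattern $A\to B\to A'\to Z\to A$, or with more than $\sqrt\xi\,d$ of the arcs counted in (iii). This deletes $O(\sqrt\xi)d$ vertices. With the remaining sets, put
\[
R_0=A\cup Z,\qquad Q_0=A\cup B,\qquad R_1=B\cup A',\qquad Q_1=A'\cup Z .
\]
Up to $O(\sqrt\xi)d$, each vertex of $R_0$ has at least $d$ out-neighbours in $Q_0$, and each vertex of $Q_0$ has at least $2d/3$ in-neighbours in $R_0$. For index $1$ the same holds with $d$ and $2d/3$ interchanged.
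\end{proof}

From now on we use Claim~\ref{structure} in place of (i)--(iii). Its statement is symmetric in the indices $0$ and $1$.

\subsection{Joining paths}

A \emph{cover} is a family of disjoint paths with vertex set $X$, in $D$ or in $D$ with one additional arc. Suppose that each path of a cover has a label in $\{0,1\}$ at its start and another at its end. Let $Q_i^*$ be the set of starts and $R_i^*$ the set of ends with label $i$. The labelled cover is \emph{good} if, for $i=0,1$:
\begin{enumerate}
\item[(G1)] $|R_i^*\triangle R_i|\le\sqrt\varepsilon\,d$ and $|Q_i^*\triangle Q_i|\le\sqrt\varepsilon\,d$;
\item[(G2)] each vertex of $R_i^*$ has at least $\theta d$ out-neighbours in $Q_i$, and each vertex of $Q_i^*$ has at least $\theta d$ in-neighbours in $R_i$;
\item[(G3)] $|R_i^*|=|Q_i^*|$.
\end{enumerate}

\begin{theorem}[Woodall~\cite{Woodall}]\label{woodall}
A digraph on $n\ge2$ vertices has a Hamilton cycle if $|N^+(x)|+|N^-(y)|\ge n$ for all distinct $x,y$ with $x\not\to y$.
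\end{theorem}

\begin{claim}\label{join}
The paths of a good cover $\mathcal F$ can be joined by arcs of $D$ into a single cycle.
\end{claim}

\begin{proof}
Fix $i$ and any bijection $\varphi\colon Q_i^*\to R_i^*$, and regard each pair $(y,\varphi(y))$ as a segment from $y$ to $\varphi(y)$. We first show that a perfect matching of arcs from $R_i^*$ to $Q_i^*$ joins these segments into one cycle.

By (G1) and (G2), we can greedily join each end outside $R_i$ to an unused start in $Q_i$, and each start outside $Q_i$ to an unused end in $R_i$, without closing a cycle. Indeed, each step has at least $\theta d-3\sqrt\varepsilon\,d-1>0$ options. Contract the resulting chains of segments. We obtain a digraph on at most $1.4d$ vertices. By Claim~\ref{structure}, any out-degree and any in-degree in it sum to at least $1.6d-O(\sqrt\varepsilon)d$. Theorem~\ref{woodall} gives the required matching.

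In particular, there is a perfect matching $M_1$ from $R_1^*$ to $Q_1^*$. The digraph $\mathcal F\cup M_1$ consists of cycles and of paths from $Q_0^*$ to $R_0^*$. Taking these paths as segments, we find a perfect matching $M_0$ from $R_0^*$ to $Q_0^*$ whose arcs all lie on one cycle of $\mathcal F\cup M_0\cup M_1$. This cycle also uses an arc of $M_1$, because $R_0^*\cap Q_1^*\ne\varnothing$. Hence $\mathcal F\cup M_0$ has no cycle, and consists of paths from $Q_1^*$ to $R_1^*$. Take these as segments and choose $M_1$ again.
\end{proof}

Since $D[X]$ has no Hamilton cycle, no good cover lies in $D$.

Let $s$ and $e$ be the first and last vertices of $P$. By maximality, $N^+(e)\cup N^-(s)\subseteq X$. We may therefore assume that $e$ has at least $\theta d$ out-neighbours in $Q_0$, and that $s$ has at least $\theta d$ in-neighbours in $R_\lambda$, where $\lambda\in\{0,1\}$. In all covers below, $e$ is an end with label $0$ and $s$ is a start with label $\lambda$.

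An arc $x\to y$ of $P$ has \emph{type} $ij$ if $x\in R_i$ and $y\in Q_j$. When we delete such an arc, we give the new end $x$ label $i$ and the new start $y$ label $j$, unless stated otherwise.

\begin{claim}\label{types}
We have $\lambda=1$, and all but $O(\varepsilon)d$ arcs of $P$ have type $00$ or $11$.
\end{claim}

\begin{proof}
Let $n_{ij}$ be the number of arcs of type $ij$. At most $2\varepsilon d$ arcs have no type. Comparing $|R_0|$ with $|Q_0|$ gives $|n_{01}-n_{10}|=O(\varepsilon)d$. Delete all arcs of types $00$ and $11$, together with $t_{01}$ arcs of type $01$ and $t_{10}$ arcs of type $10$.

If $\lambda=0$, take $t_{01}=t_{10}=\min\{n_{01},n_{10}\}$. If $\lambda=1$ and $n_{10}\ge1$, take $t_{10}=t_{01}+1=\min\{n_{10},n_{01}+1\}$. In both cases we obtain a good cover in $D$, which is impossible. So $\lambda=1$ and $n_{10}=0$, and hence $n_{01}=O(\varepsilon)d$.
\end{proof}

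Call an arc $x\to y$ of $P$ a \emph{$0$-arc} if $y$ has at least $\theta d$ in-neighbours in $R_0$, and a \emph{$1$-arc} if $x$ has at least $\theta d$ out-neighbours in $Q_1$. Every arc of type $ii$ is an $i$-arc.

\begin{claim}\label{arcs}
The tail of a $0$-arc has no out-neighbour outside $X$, and has $O(\varepsilon)d$ out-neighbours in $Q_1$. The head of a $1$-arc has no in-neighbour outside $X$, and has $O(\varepsilon)d$ in-neighbours in $R_0$.
\end{claim}

\begin{proof}
Let $x\to y$ be a $0$-arc. Delete it, give $y$ label $0$, and leave the end $x$ unlabelled. Delete also all other arcs of types $00$ and $11$. Label $0$ now occurs equally often on starts and ends, while label $1$ occurs on one more start than end.

By Claim~\ref{types}, all but $O(\varepsilon)d$ vertices $z\in Q_1$ are starts with label $1$ of paths that do not end at $x$. For such a $z$, adding the arc $x\to z$ gives a good cover. By Claim~\ref{join}, $D[X]$ has a Hamilton path from $z$ to $x$. Thus $x\not\to z$ in $D$, and the maximality of $P$ shows that $N^+(x)\subseteq X$.

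The second statement follows by reversing all arcs and interchanging $0$ and $1$.
\end{proof}

It follows that no arc is both a $0$-arc and a $1$-arc. It also follows that the tail of a $0$-arc has at least $\theta d$ out-neighbours in $Q_0$, and the head of a $1$-arc has at least $\theta d$ in-neighbours in $R_1$.

\subsection{Counting arcs}

For $i=0,1$, delete every $i$-arc from $P$, and give label $i$ to the new end and the new start. Let $h$ be the number of arcs that remain. The resulting cover satisfies (G1) and (G2). We now reuse the earlier letters, putting
\[
R=R_0^*,\qquad Q=Q_0^*,\qquad R'=R_1^*,\qquad Q'=Q_1^* .
\]
Then
\[
|R|=|Q|+1,\qquad |Q'|=|R'|+1,\qquad N-1=|Q|+|R'|+h .
\]

Suppose that $x\to y$ is an arc of $D$ with $x\in R$ and $y\in Q'$. Then $x$ and $y$ lie on the same path of the cover, since otherwise adding this arc would give a good cover in $D$. So there are at most $h$ such arcs. By Claim~\ref{arcs} and the maximality of $P$, no arc goes from $R$ to $V(D)\setminus X$. The $h$ vertices of $X\setminus(Q\cup Q')$ are heads of arcs that are not $0$-arcs. Each has fewer than $\theta d$ in-neighbours in $R_0$, and hence at most $2\theta d$ in $R$. Therefore
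\begin{equation}\label{stray}
\text{at most $3\theta dh$ arcs go from $R$ to $V(D)\setminus Q$.}
\end{equation}
By symmetry, at most $3\theta dh$ arcs go from $V(D)\setminus R'$ to $Q'$.

Let $B=Q\cap R'$. Each of the sets $R\cap Q$, $R'\cap Q'$ and $R\cap Q'$ has at least $d/2$ vertices. Averaging out-degrees over $R\cap Q$ and using \eqref{stray}, we get
\[
d\le\frac{|R\cap Q|-1}{2}+|Q\setminus R|+6\theta h .
\]
Exactly $h$ vertices of $X$ lie outside $R\cup R'$, so $|Q\setminus R|\le|B|+h$. This gives the first inequality below. The second follows in the same way from in-degrees on $R'\cap Q'$. The third follows by averaging the number of neighbours over $R\cap Q'$.
\begin{align*}
2d+1&\le|Q|+|B|+h+12\theta h,\\
2d+1&\le|R'|+|B|+h+12\theta h,\\
2d&\le|Q|+|R'|-|B|+12\theta h .
\end{align*}
Add these with weights $1,1,2$. Since $48\theta\le1$, we obtain
\[
8d+2\le3\bigl(|Q|+|R'|\bigr)+(2+48\theta)h\le3(N-1).
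\]
This contradicts $N\le(8d+4)/3$.\qed

\section*{AI declaration}

This paper was written by an AI system. Its proofs have not been refereed or formally verified.

\end{document}
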